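\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\X}{{\sf X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1:}}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\title{Sharp conditions for the existence of Gibbs measures of disordered systems with unbounded spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider real spins on a countable set, with pair interactions $J_{xy}\sigma(x)\sigma(y)$ and single-spin measures whose tails are of order $\exp(-a|u|^p)$, $p>2$. Suppose that the inequalities $s(x)^{p-1}\geq 1+\sum_y|J_{xy}|s(y)$ have a finite positive solution. We prove that then: (a) the tempered Gibbs measures form a non-void compact set; (b) they obey density and integrability estimates expressed through the least solution. For ferromagnets on bounded degree graphs, and for ferromagnets with constant intensities on arbitrary graphs, this condition is also necessary for the tightness of the free local Gibbs measures. Next we take i.i.d.\ nearest-neighbor intensities on $\Z^d$, of any sign and with an atomless law. For $d\geq2$, the free local Gibbs measures are almost surely tight if and only if $\E(\log^+\log^+|J_{xy}|)^d<\infty$. When this moment is infinite, every spin escapes to infinity under all boundary conditions that do not depend on $J$. The proof of the latter fact combines an anti-concentration estimate for the local fields with a Peierls argument.
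\end{abstract}

\section{Introduction}

All measures below are Borel. If $\cS$ is a Polish space, the set $\cP(\cS)$ of its probability measures carries the weak topology, and $\mu(f)$ means the integral of $f$ with respect to $\mu$.

A system of real spins on a countable set $\X$ is given by single-spin measures $\chi_x\in\cP(\R)$ and a symmetric matrix of intensities $J=(J_{xy})$. Its Gibbs fields are the measures that give a meaning to the expression
\[
\exp\Big(\frac12\sum_{x,y}J_{xy}\sigma(x)\sigma(y)\Big)\prod_x\chi_x(d\sigma(x)).
\]
We assume that the tails of $\chi_x$ decay at least as fast as $\exp(-a|u|^p)$, $p>2$. A strong bond produces large spins at its ends, and these enlarge their neighbors. Hence, for unbounded $J$, the finite volume Gibbs measures may fail to have accumulation points. The aim of this work is to find out exactly when this happens.

For bounded intensities on $\Z^d$, the existence theory goes back to Ruelle \cite{Ru} and to Lebowitz and Presutti \cite{LP}. Unbounded nearest-neighbor intensities were treated by Kondratiev, Kozitsky and Pasurek \cite{KKP}. Their main result, Theorem 3.1 there, gives existence, compactness and an exponential integrability estimate for every $J$ in a weighted $\ell^q$ space $\cJ_q$. The elements of $\cJ_q$ grow at most exponentially, which for i.i.d.\ intensities requires $\E(\log^+|J_{xy}|)^d<\infty$. An exponential restriction, now on the vertex degrees, is present also in \cite{KKP2}; see \cite{DKKP} for an application to random configurations. The strongest regularity estimate known to us is that of Panagiotis and Veitch \cite{PV}. It holds on arbitrary graphs and permits boundary conditions growing like $\exp(C(p-1)^{|x|})$, a rate which they show to be optimal. However, it requires $\sup_x\sum_y|J_{xy}|<\infty$, and so excludes every i.i.d.\ law with unbounded support. None of these works gives a necessary condition on $J$.

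We call $J$ {\it admissible} if the system
\begin{equation}\label{MF}
s(x)^{p-1}\geq 1+\sum_y|J_{xy}|s(y),\qquad x\in\X,
\end{equation}
has a finite positive solution, and denote the least one by $\rho$. We prove that:
\begin{itemize}
\item[(a)] for every admissible $J$, of any range and any signs, the set of tempered Gibbs measures is non-void and compact, and its elements obey density and integrability estimates in terms of $\rho$ (Theorem \ref{T1});
\item[(b)] for a wide class of ferromagnets, which includes all those on bounded degree graphs, admissibility is necessary for the existence of a thermodynamic limit with free or nonnegative boundary conditions, and $\rho(x)$ is the true order of magnitude of the spin at $x$ (Theorem \ref{T2});
\item[(c)] on $\Z^d$, admissibility is an explicit condition, which permits doubly exponential growth of $J$; Theorem 3.1 of \cite{KKP} is a particular case of (a) (Theorem \ref{T3}).
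\end{itemize}
The proof of (a) rests on the observation that, up to a constant factor, the $L^p$ norms of the spins satisfy the inequalities opposite to (\ref{MF}). For (b) we show that the harmonic means of $1+|\sigma(x)|$ satisfy (\ref{MF}) itself, again up to a factor.

In a spin glass, the fields exerted on a site by several large spins may cancel, and correlation inequalities are not available. We show that for random intensities such cancellations are too rare to screen a site from a distant strong bond. As a result,
\begin{itemize}
\item[(d)] for i.i.d.\ nearest-neighbor intensities on $\Z^d$, $d\geq 2$, with an atomless law, and for symmetric $\chi_x$ with tails of exact order $p$, the free local Gibbs measures are almost surely tight if and only if
\[
\E\big(\log^+\log^+|J_{xy}|\big)^d<\infty
\]
(Theorems \ref{T4} and \ref{T5}, Corollary \ref{Cor}).
\end{itemize}

\section{Setup}

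\subsection{General setting}

Let $\X$ be countably infinite, and give $\R^\X$ the product topology. We write $\Delta\Subset\X$ if $\Delta$ is a finite subset, and $\Delta\nearrow\X$ for limits along the directed set of such subsets. An increasing sequence of finite sets with union $\X$ is called {\it cofinal}. The indicator of a set $\Lambda$ is $\I_\Lambda$. We fix $p>2$ and put
\[
\kappa=p-1,\qquad p'=\frac{p}{p-1},\qquad q=\frac{p}{p-2}.
\]
Our standing assumption is that, for some $a>0$ and $A<\infty$,
\begin{equation}\label{U}
\int_\R\exp(a|u|^p)\chi_x(du)\leq A,\qquad x\in\X.
\end{equation}
In the converse statements we also assume that, for some $b>0$ and $B\geq1$,
\begin{equation}\label{L}
\chi_x\ \text{is even},\qquad \chi_x([t,\infty))\geq B^{-1}\exp(-bt^p),\qquad x\in\X,\ t\geq0.
\end{equation}
Both hold for $\chi_x(du)\propto\exp(-V(u))du$, where $V$ is an even polynomial of degree $p\geq4$ with positive leading coefficient. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $p$, on the constants in the hypotheses in force and, on $\Z^d$, on $d$.

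The matrix $J$ is real and symmetric, with zero diagonal. Let $\Omega(J)$ be the set of $\xi\in\R^\X$ with $\sum_y|J_{xy}\xi(y)|<\infty$ for all $x$. For such $\xi$ and $\Delta\Subset\X$, define the boundary field and the energy by
\begin{gather}
\beta(x)=\sum_{y\in\Delta^c}J_{xy}\xi(y),\qquad x\in\Delta,\label{beta}\\
-H_\Delta(\sigma_\Delta|J,\xi)=\frac12\sum_{x,y\in\Delta}J_{xy}\sigma(x)\sigma(y)+\sum_{x\in\Delta}\beta(x)\sigma(x).\label{H}
\end{gather}
Put $\chi_\Delta=\prod_{x\in\Delta}\chi_x$. The local Gibbs measure $\pi_\Delta(\cdot|J,\xi)\in\cP(\R^\X)$ is given by
\[
\pi_\Delta(f|J,\xi)=\frac1{Z_\Delta(J,\xi)}\int f(\sigma_\Delta\times\xi_{\Delta^c})\exp[-H_\Delta(\sigma_\Delta|J,\xi)]\chi_\Delta(d\sigma_\Delta),
\]
where the normalizing constant is finite by (\ref{U}). It is called {\it free} if $\xi=0$. These kernels are consistent. In particular, for $x\in\Delta$ the conditional law of $\sigma(x)$ given the other spins is $\chi_x^{h_x}$, where
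\begin{equation}\label{tilt}
\begin{gathered}
h_x=\sum_yJ_{xy}\sigma(y),\qquad \Phi_x(h)=\log\int_\R\exp(hu)\chi_x(du),\\
\chi_x^h(du)=\exp[hu-\Phi_x(h)]\chi_x(du).
\end{gathered}
\end{equation}
A {\it Gibbs measure} is a $\mu\in\cP(\R^\X)$ with $\mu(\Omega(J))=1$ that solves the DLR equation \cite{Ge}
\begin{equation}\label{DLR}
\int\pi_\Delta(f|J,\xi)\mu(d\xi)=\mu(f),\qquad f\in C_{\rm b}(\R^\X),
\end{equation}
for every $\Delta\Subset\X$.

\subsection{The Gibbs fields}

For $v:\X\to[0,\infty]$, with the convention $0\cdot\infty=0$, set
\[
(Tv)(x)=\Big(1+\sum_y|J_{xy}|v(y)\Big)^{1/\kappa}.
\]
The map $T$ is monotone and commutes with increasing limits. Hence $T^n0$ increases to a function $\rho=\rho_J:\X\to[1,\infty]$ with $T\rho=\rho$, and $\rho\leq v$ whenever $Tv\leq v$. Since $T(tv)\leq t^{1/\kappa}Tv$ for $t\geq1$, we also have
\begin{equation}\label{scale}
Tv\leq tv,\quad t\geq1\qquad\Longrightarrow\qquad\rho\leq t^{\kappa/(\kappa-1)}v.
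\end{equation}
An everywhere finite $s$ with $Ts\leq s$, that is, a solution of (\ref{MF}), will be called a {\it supersolution}.

\begin{definition}
The matrix $J$ is admissible if a supersolution exists; equivalently, if $\rho(x)<\infty$ for all $x$.
\end{definition}

For $\xi\in\R^\X$ and $\Lambda\Subset\X$, let $s^\xi_\Lambda$ be the least $v:\X\to[0,\infty]$ such that $Tv\leq v$ on $\X$ and $|\xi|\leq v$ on $\Lambda^c$. It is the limit of the iterates of $v\mapsto\max\{Tv,\I_{\Lambda^c}|\xi|\}$ started at $0$, and so is a Borel function of $\xi$. It decreases as $\Lambda$ grows, and $s^\xi_\Lambda\geq\rho$.

\begin{definition}
Let $J$ be admissible. The set $\cS(J)$ of tempered configurations consists of those $\xi$ for which $s^\xi_\emptyset$ is everywhere finite and $s^\xi_\Lambda\to\rho$ pointwise as $\Lambda\nearrow\X$. The set $\cG(J)$ of tempered Gibbs measures consists of the Gibbs measures with $\mu(\cS(J))=1$.
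\end{definition}
Note that $0\in\cS(J)\subset\Omega(J)$.

By the {\it lattice model} we mean the case where $\X=\Z^d$ and $J_{xy}=0$ unless $x$ and $y$ are nearest neighbors, $x\sim y$. Then $J=(J_e)\in\R^{\sf E}$, where ${\sf E}$ is the set of edges. We write $|x|$ for the $\ell^1$ norm and $|e|=\max\{|x|,|y|\}$ for $e=\langle x,y\rangle$. For this model there is a notion of temperedness that does not involve $J$. Put
\begin{align}
\cS_*&=\big\{\sigma:\ \log^+|\sigma(x)|=o(\kappa^{|x|})\ \text{as}\ |x|\to\infty\big\},\label{Sstar}\\
\cJ_*&=\Big\{J:\ \sum_{n\geq1}\kappa^{-n}\log^+\max_{|e|\leq n}|J_e|<\infty\Big\},\label{Jstar}
\end{align}
and let $\cG_*(J)$ be the set of Gibbs measures with $\mu(\cS_*)=1$.

We also recall the spaces used in \cite{KKP}. Let $w:\Z^d\to(0,1]$ satisfy $|w|=\sum_xw(x)<\infty$ and $w(x)\leq w_0w(y)$ for $x\sim y$. Then $\cS_p$ and $\cJ_q$ are defined by the finiteness of
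\[
\|\sigma\|_p^p=\sum_xw(x)|\sigma(x)|^p,\qquad
\|J\|_q^q=\sum_{\langle x,y\rangle\in{\sf E}}[w(x)+w(y)]|J_{xy}|^q,
\]
respectively, and $\cG_p(J)$ is the set of Gibbs measures with $\mu(\cS_p)=1$.

\section{The results}

\subsection{Theorems}

Let $\mu_\Lambda$ denote the projection of $\mu$ onto $\R^\Lambda$.

\begin{theorem}\label{T1}
Let $J$ be admissible. Then $\cG(J)$ is non-void and compact. For each $\xi\in\cS(J)$, the family $\{\pi_\Delta(\cdot|J,\xi)\}_{\Delta\Subset\X}$ is relatively compact, and its limits along cofinal sequences belong to $\cG(J)$. There is $K=K(p,a,A)$ such that, for all $\mu\in\cG(J)$, $x\in\X$ and $\Lambda\Subset\X$,
\begin{gather}
\mu(|\sigma(x)|^p)\leq K^p\rho(x)^p,\label{mom}\\
\mu_\Lambda(d\eta)\leq\exp\Big(5\sum_{x\in\Lambda}\big[K^2\rho(x)^p+\rho(x)^{p-2}\eta(x)^2\big]\Big)\chi_\Lambda(d\eta).\label{dens}
\end{gather}
For each $\lambda\in(0,a)$, there is $\Upsilon=\Upsilon(\lambda,p,a,A)$ such that, for all $\mu\in\cG(J)$ and all functions $w:\X\to[0,1]$,
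\begin{equation}\label{expo}
\int\exp\Big(\lambda\sum_xw(x)|\sigma(x)|^p\Big)\mu(d\sigma)\leq\exp\Big(\Upsilon\sum_xw(x)\rho(x)^p\Big).
\end{equation}
\end{theorem}

The first converse concerns ferromagnets such that, for some $\delta_0>0$ and $N_0<\infty$,
\begin{equation}\label{F}
J_{xy}\geq0\ \ \text{for all}\ x,y,\qquad \sup_x\#\{y:\ 0<J_{xy}<\delta_0\}\leq N_0.
\end{equation}
This covers arbitrary nonnegative intensities on a bounded degree graph, and constant positive intensities on an arbitrary graph.

\begin{theorem}\label{T2}
Assume (\ref{L}) and (\ref{F}). Then the following are equivalent:
\begin{itemize}
\item[(i)] $J$ is admissible;
\item[(ii)] the family $\{\pi_\Delta(\cdot|J,0)\}_{\Delta\Subset\X}$ is relatively compact;
\item[(iii)] $\pi_{\Delta_n}(\cdot|J,\xi_n)$ converges in $\cP(\R^\X)$ for some cofinal sequence $\{\Delta_n\}$ and some nonnegative $\xi_n\in\Omega(J)$.
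\end{itemize}
Every limit $\mu$ as in (iii) satisfies $1+\mu(|\sigma(x)|)\geq c\rho(x)$ for all $x$.
\end{theorem}

The remaining statements concern the lattice model. Set
\[
\Gamma_x(J)=\sup\sum_{k=1}^n\kappa^{-k}\log|J_{x_{k-1}x_k}|\in[0,\infty].
\]
The supremum is over all $n\geq0$ and all walks $x=x_0\sim x_1\sim\dots\sim x_n$ along edges with nonzero intensities. Vertices may be repeated.

\begin{theorem}\label{T3}
For every $J\in\R^{\sf E}$ and $x\in\Z^d$,
\begin{equation}\label{walk}
\exp\Gamma_x(J)\leq\rho(x)\leq(2d+1)^{1/(p-2)}\exp\Gamma_x(J).
\end{equation}
Every $J\in\cJ_*$ is admissible, with $\cS_*\subset\cS(J)$ and $\cG(J)=\cG_*(J)$. Furthermore, $\cJ_q\subset\cJ_*$, and for $J\in\cJ_q$ one has $\cG(J)=\cG_p(J)$ and
\begin{equation}\label{old}
\|\rho\|_p^p\leq C\big(|w|+\|J\|_q^q\big).
\end{equation}
\end{theorem}

Now let $J$ have a law $\nu\in\cP(\R^{\sf E})$ under which all $J_e$ have the same distribution. Put
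\[
I(\nu)=\int\big(\log^+\log^+|J_e|\big)^d\,\nu(dJ).
\]
The next statement does not require independence.

\begin{theorem}\label{T4}
If $I(\nu)<\infty$, then $\nu(\cJ_*)=1$. Thus, for $\nu$-almost all $J$, the set $\cG_*(J)$ is non-void and compact, and its elements obey (\ref{mom})--(\ref{expo}). Moreover, there is a random Gibbs measure, namely a Borel map $\cJ_*\ni J\mapsto\mu(J)\in\cG_*(J)$.
\end{theorem}

\begin{theorem}\label{T5}
Assume (\ref{L}). Let the $J_e$ be i.i.d.\ with $I(\nu)=\infty$. Then, for $\nu$-almost all $J$, every Gibbs measure gives zero mass to $\cS_*$. If in addition $d\geq2$ and the law of $J_e$ has no atoms, then for all $x\in\Z^d$ and $M>0$,
\begin{equation}\label{escape}
\lim_{\Delta\nearrow\Z^d}\ \sup_{\xi\in\R^{\Z^d}}\int\pi_\Delta\big(|\sigma(x)|\leq M\,\big|\,J,\xi\big)\nu(dJ)=0.
\end{equation}
\end{theorem}

\begin{corollary}\label{Cor}
Assume (\ref{L}). Let $d\geq2$, and let the $J_e$ be i.i.d.\ with an atomless law. Each of the following holds almost surely if $I(\nu)<\infty$, and fails almost surely if $I(\nu)=\infty$:
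\begin{itemize}
\item[(i)] $J$ is admissible;
\item[(ii)] the family $\{\pi_\Delta(\cdot|J,0)\}_{\Delta\Subset\Z^d}$ is relatively compact;
\item[(iii)] $\cG_*(J)$ is non-void.
\end{itemize}
\end{corollary}

\subsection{Comments}

\begin{itemize}
\item {\bf Theorem \ref{T1}.} Bounds of the type (\ref{dens}) originate in \cite{Ru,LP}. Theorem 1.1 of \cite{PV} gives one in finite volume, with $a|\eta(x)|^p/2$ in place of our quadratic term. It assumes that $\sup_x\sum_y|J_{xy}|f(J_{xy})<\infty$, where $f\geq1$ and $f(t)\geq(\log(1/|t|))^{1/p}$ near zero. A constant multiple of the function $A(x,\Lambda)$ used there satisfies (\ref{loc}) below, so Lemma \ref{Lreg} contains a bound of that form. In our approach the factor $f$ is not needed: $\rho$ is bounded as soon as $\sup_x\sum_y|J_{xy}|<\infty$. The case $p=2$, also studied in \cite{PV}, is not considered here.

\item {\bf Theorem \ref{T2}.} Let $J$ live on the edges of a connected locally finite graph, let $|x|$ be the distance to a root, and put $D_n=\max_{|x|\leq n}\sum_y|J_{xy}|$. If $\sum_n\kappa^{-n}\log(1+D_n)<\infty$, then
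\[
s(x)=\prod_{k\geq0}(1+D_{|x|+k})^{\kappa^{-k-1}}
\]
is a supersolution. Thus, for bilinear interactions, the exponential growth of the degrees allowed in \cite{KKP2} can be replaced by a doubly exponential one. For constant positive intensities, Theorem \ref{T2} characterizes the graphs on which the free measures are tight. By (\ref{scale}), the answer does not depend on the temperature.

\item {\bf Theorem \ref{T3}.} In \cite{KKP}, condition (\ref{U}) is imposed for every $a$. Then (\ref{expo}) and (\ref{old}) give the estimate of Theorem 3.1 of that paper for all $\lambda>0$. As an example beyond $\cJ_q$, take the $\varphi^4$ model with $J_e=\exp(3^{|e|}/|e|^\gamma)$. Its free measures are tight if and only if $\gamma>1$.

The scale $\exp(\kappa^{|x|})$ and the use of suprema over walks are due to \cite{PV}, where they describe boundary conditions. In (\ref{Sstar}) one cannot replace $o$ by $O$ without losing compactness. Indeed, assume (\ref{L}), and take $J_e\equiv1$ and $\xi_t(x)=\exp(t\kappa^{|x|})$, $t>0$. Since $\rho\xi_t$ is a supersolution, Lemmas \ref{Lreg} and \ref{Lclos} yield a limiting Gibbs measure $\mu_t$ under which $\log^+|\sigma(x)|=O(\kappa^{|x|})$. Lemma \ref{Llow}, with (\ref{loc}) iterated along a coordinate axis, gives $\mu_t(1/(1+|\sigma(0)|))\leq C\exp(-t)$. So the family $\{\mu_t\}$ is not tight.

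\item {\bf Theorems \ref{T4} and \ref{T5}.} If $\nu(|J_e|>t)\sim(\log\log t)^{-\gamma}$, then $I(\nu)<\infty$ means $\gamma>d$, whatever the value of $p$. By Fatou's lemma, (\ref{escape}) also rules out the almost sure convergence of the Ces\`aro means by which random Gibbs measures are constructed in Theorem 3.6 of \cite{KKP}.

Some restriction on atoms is needed for (\ref{escape}). If $\nu(J_e=0)$ is close to one, the lattice splits into finite clusters, and $J$ is admissible regardless of the tails. We do not know whether it suffices to exclude an atom at zero. Nor do we assert that (\ref{DLR}) has no solutions outside $\cS_*$.
\end{itemize}

\section{The proof of the theorems}

We first state the lemmas on which the theorems rest. They are proved in Section \ref{S5}.

\subsection{The basic lemmas}

For $\Delta\Subset\X$ and $\xi\in\Omega(J)$, with $\beta$ as in (\ref{beta}), the local version of (\ref{MF}) is
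\begin{equation}\label{loc}
s(x)^\kappa\geq1+|\beta(x)|+\sum_{y\in\Delta}|J_{xy}|s(y),\qquad x\in\Delta.
\end{equation}
It is satisfied by every supersolution that dominates $|\xi|$ on $\Delta^c$.

\begin{lemma}[Regularity]\label{Lreg}
There is $K=K(p,a,A)\geq1$ with the following property. If $s:\Delta\to(0,\infty)$ satisfies (\ref{loc}), then $\mu=\pi_\Delta(\cdot|J,\xi)$ obeys (\ref{mom}) and (\ref{dens}), with $s$ in place of $\rho$, for all $x\in\Delta$ and $\Lambda\subset\Delta$.
\end{lemma}

\begin{lemma}[Temperedness]\label{Ltemp}
Let $J$ be admissible, and let $\mu\in\cP(\R^\X)$ satisfy $\sup_x\mu(|\sigma(x)|)/\rho(x)<\infty$. Then $\mu(\cS(J))=1$.
\end{lemma}

\begin{lemma}[Closedness]\label{Lclos}
Let $s$ be a supersolution, and let $\mu_n\to\mu$ in $\cP(\R^\X)$, where $\mu_n(|\sigma(x)|)\leq Ks(x)$ for all $n$ and $x$. Suppose that, for each $\Delta\Subset\X$, all but finitely many $\mu_n$ satisfy (\ref{DLR}). Then $\mu$ is a Gibbs measure.
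\end{lemma}

The next three lemmas serve the converse statements.

\begin{lemma}[Lower bound]\label{Llow}
Assume (\ref{L}) and (\ref{F}). There is $C$ such that, for all $\Delta\Subset\X$ and all nonnegative $\xi\in\Omega(J)$, the function
\[
s(x)=C\Big[\int\frac{\pi_\Delta(d\sigma|J,\xi)}{1+|\sigma(x)|}\Big]^{-1},\qquad x\in\Delta,
\]
satisfies (\ref{loc}).
\end{lemma}

\begin{lemma}[Strong bonds]\label{Lbond}
Assume (\ref{L}). There is $c_0>0$ such that, for all distinct $x,y\in\Delta\Subset\X$ and all $\xi\in\Omega(J)$,
\[
\pi_\Delta\Big(\max\{|\sigma(x)|,|\sigma(y)|\}\leq c_0|J_{xy}|^{1/(p-2)}\,\Big|\,J,\xi\Big)\leq B^2\exp(-c_0|J_{xy}|^q).
\]
\end{lemma}

Consider the lattice model, and let $\Delta\Subset\Z^d$, an edge $e$ and a number $L\geq1$ be given. We say that a site $x$ is {\it bad} for $\sigma$ if $x\in\Delta$ and there is $y\sim x$ with $\langle x,y\rangle\neq e$ and
\begin{equation}\label{bad}
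L(1+|\sigma(y)|)>\big[L(1+|\sigma(x)|)\big]^\kappa.
\end{equation}
All other sites of $\Z^d$ are {\it good}.

\begin{lemma}[Rarity of cancellations]\label{Lbad}
Assume (\ref{L}). For every $\varepsilon\in(0,1)$ there is $N\in\mathbb N$, and then for every $\delta>0$ there is $L\geq1$, with the following property. Let $e\in{\sf E}$, and let $\tilde\nu$ be a product measure on $\R^{\sf E}$ under which, for each $e'\neq e$, the law of $J_{e'}$ gives mass less than $1/N$ to every closed interval of length $\delta$. Then, for all $\Delta$ and $\xi$, the measure
\begin{equation}\label{theta}
\vartheta(d\sigma,dJ)=\pi_\Delta(d\sigma|J,\xi)\tilde\nu(dJ)
\end{equation}
satisfies
\[
\vartheta(\text{all sites of $F$ are bad})\leq\varepsilon^{|F|},\qquad F\Subset\Z^d.
\]
\end{lemma}

\subsection{The proof of Theorem \ref{T1}}

Let $\xi\in\cS(J)$. Lemma \ref{Lreg} with $s=s^\xi_\emptyset$ gives
\[
\pi_\Delta(|\sigma(x)|^p|J,\xi)\leq K^ps^\xi_\emptyset(x)^p
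\]
for $x\in\Delta$, and for $x\notin\Delta$ this is trivial. So the family of local measures is tight, and hence relatively compact. By consistency and Lemma \ref{Lclos}, any limit $\mu$ along a cofinal sequence $\{\Delta_n\}$ is a Gibbs measure. For $\Lambda'\Subset\X$ and $\Delta_n\supset\Lambda'$, Lemma \ref{Lreg} applies also with $s=s^\xi_{\Lambda'}$. Let $n\to\infty$, using the lower semicontinuity of moments, and then let $\Lambda'\nearrow\X$. This gives (\ref{mom}) for $\mu$, so $\mu\in\cG(J)$ by Lemma \ref{Ltemp}. As $0\in\cS(J)$, the set $\cG(J)$ is non-void.

Next we prove the estimates for an arbitrary $\mu\in\cG(J)$. Fix $\Lambda$ and a cofinal sequence, and write $G_s$ for the exponential factor in (\ref{dens}) with $s$ in place of $\rho$. It is $\chi_\Lambda$-integrable for finite $s$, by (\ref{U}). Let $f\geq0$ be a bounded measurable function of $\sigma_\Lambda$, and let $\xi\in\cS(J)$. By Lemma \ref{Lreg} and dominated convergence,
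\[
\limsup_n\pi_{\Delta_n}(f|J,\xi)\leq\inf_{\Lambda'\Subset\X}\chi_\Lambda\big(fG_{s^\xi_{\Lambda'}}\big)=\chi_\Lambda(fG_\rho).
\]
The DLR equation and Fatou's lemma now give $\mu(f)\leq\chi_\Lambda(fG_\rho)$, which is (\ref{dens}). The same argument with $f=\min\{|\sigma(x)|^p,k\}$ and the moment bound of Lemma \ref{Lreg} gives (\ref{mom}) as $k\to\infty$.

By (\ref{mom}), the set $\cG(J)$ is tight. A limit of its elements again obeys (\ref{mom}), and so belongs to $\cG(J)$ by Lemmas \ref{Ltemp} and \ref{Lclos}. Thus $\cG(J)$ is compact.

Finally, Young's inequality gives $5\rho^{p-2}u^2\leq(a-\lambda)|u|^p+C_\lambda\rho^p$. Since $\rho\geq1$, (\ref{dens}) and (\ref{U}) yield (\ref{expo}) for $w=\I_\Lambda$, with $\Upsilon=5K^2+C_\lambda+\log A$. A finitely supported $w:\X\to[0,1]$ is a convex combination of such indicators, so (\ref{expo}) extends to it by H\"older's inequality. The general case follows by monotone convergence. \eop

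\subsection{The proof of Theorem \ref{T2}}

Theorem \ref{T1} shows that (i) implies (ii), and (ii) clearly implies (iii). Let $\mu$ be a limit as in (iii). Denote by $T_n$ and $\rho_n$ the map $T$ and the function $\rho$ for the matrix $(J_{xy}\I_{\Delta_n}(x)\I_{\Delta_n}(y))$. For each $k$, the functions $T_n^k0$ increase to $T^k0$ as $n\to\infty$. Interchanging the suprema over $k$ and $n$, we see that $\rho_n$ increases to $\rho$. Every positive solution of (\ref{loc}) in $\Delta_n$ dominates $\rho_n$ there. Hence Lemma \ref{Llow} gives
\[
0<\int\frac{\mu(d\sigma)}{1+|\sigma(x)|}=\lim_n\int\frac{\pi_{\Delta_n}(d\sigma|J,\xi_n)}{1+|\sigma(x)|}\leq\frac C{\rho(x)}.
\]
So $\rho(x)<\infty$, which is (i). The last assertion follows by Jensen's inequality. \eop

\subsection{The proof of Theorems \ref{T3} and \ref{T4}}

\pf{Proof of Theorem \ref{T3}}
We have $\rho\geq1$ and $\rho(x)^\kappa\geq|J_{xy}|\rho(y)$. Iteration along a walk gives the lower bound in (\ref{walk}). The function $v(x)=\exp\Gamma_x(J)$ also satisfies $v\geq1$ and $v(x)^\kappa\geq|J_{xy}|v(y)$, as one sees by prefixing the step from $x$ to $y$ to a walk starting at $y$. Therefore $Tv\leq(2d+1)^{1/\kappa}v$, and the upper bound follows from (\ref{scale}).

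Let $J\in\cJ_*$. The $k$th edge of a walk starting at $x$ has $|e|\leq|x|+k$. Hence
\[
\kappa^{-|x|}\Gamma_x(J)\leq\sum_{n>|x|}\kappa^{-n}\log^+\max_{|e|\leq n}|J_e|,
\]
which is finite and tends to zero as $|x|\to\infty$. So $J$ is admissible and $\rho\in\cS_*$. If $\mu\in\cG(J)$, then (\ref{mom}) and the Borel--Cantelli lemma show that, $\mu$-almost surely, $|\sigma(x)|\leq|x|^d\rho(x)$ for all but finitely many $x$. Thus $\cG(J)\subset\cG_*(J)$.

For $t>0$, the function $\rho(x)\exp(t\kappa^{|x|})$ is a supersolution, because
\[
1+\sum_{y\sim x}|J_{xy}|\rho(y)\exp(t\kappa^{|y|})\leq\rho(x)^\kappa\exp(t\kappa^{|x|+1}).
\]
Given $\xi\in\cS_*$, this function dominates $|\xi|$ everywhere if $t$ is large, and outside a finite set for each $t>0$. Letting $t\to0$, we get $\xi\in\cS(J)$. Hence $\cS_*\subset\cS(J)$ and $\cG_*(J)=\cG(J)$.

Since $w(x)\geq w(0)w_0^{-|x|}$, the elements of $\cJ_q$ and $\cS_p$ grow at most exponentially. Thus $\cJ_q\subset\cJ_*$ and $\cG_p(J)\subset\cG_*(J)$. Young's inequality with the exponents $\kappa$ and $\kappa/(\kappa-1)$ gives
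\[
(Tv)(x)^p\leq C+C\sum_{y\sim x}|J_{xy}|^{p'}v(y)^{p'}\leq C+\sum_{y\sim x}\Big(\frac{v(y)^p}{4dw_0}+C|J_{xy}|^q\Big).
\]
Summing with the weights $w(x)$, we obtain $\|Tv\|_p^p\leq\frac12\|v\|_p^p+C(|w|+\|J\|_q^q)$. Iteration from $v=0$ proves (\ref{old}). For $J\in\cJ_q$, (\ref{old}) and (\ref{mom}) show that $\cG(J)\subset\cG_p(J)$. \eop

\pf{Proof of Theorem \ref{T4}}
The number of edges with $|e|\leq n$ is of order $n^d$. So, for every $t>0$,
\begin{equation}\label{BC}
\sum_{e\in{\sf E}}\nu\big(\log^+\log^+|J_e|\geq t|e|\big)<\infty\quad\Longleftrightarrow\quad I(\nu)<\infty.
\end{equation}
Take $t=\frac12\log\kappa$. Then almost surely $\log^+|J_e|\leq\kappa^{|e|/2}$ for all but finitely many $e$, which implies $J\in\cJ_*$.

For $f\in C_{\rm b}(\R^{\Z^d})$, the function $(J,\xi)\mapsto\pi_\Delta(f|J,\xi)$ is bounded and continuous in the product topologies. Hence the pairs $(J,\mu)$ that satisfy all the DLR equations form a closed set. By Theorem \ref{T1} and Lemma \ref{Ltemp}, the graph of $\cJ_*\ni J\mapsto\cG(J)$ is cut out of this set by the Borel conditions $J\in\cJ_*$ and $\mu(|\sigma(x)|)\leq K\rho_J(x)$, $x\in\Z^d$. Its sections are non-void and compact. By the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Ke}, a Borel subset of a product of Polish spaces with $\sigma$-compact sections admits a Borel selection. This gives the map $J\mapsto\mu(J)$. \eop

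\subsection{The proof of Theorem \ref{T5} and Corollary \ref{Cor}}

Two sites are {\it $*$-adjacent} if their $\ell^\infty$ distance is one. The number of $*$-connected sets of $k$ sites that contain a given site is at most $\alpha^k$, with $\alpha=\alpha(d)$. We shall go around bad sites in the manner of \cite{AP}, using the following result of Kesten \cite{Kes}; see \cite{Ti} for a short proof.

\begin{proposition}[Kesten]\label{Kesten}
Let $d\geq2$, and let ${\sf C}\subset\Z^d$ be finite and $*$-connected. Let $\partial{\sf C}$ consist of the sites that are $*$-adjacent to ${\sf C}$ and lie in the infinite nearest-neighbor component of $\Z^d\setminus{\sf C}$. Then $\partial{\sf C}$ is nearest-neighbor connected.
\end{proposition}

\pf{Proof of Theorem \ref{T5}}
Put $\ell=3^d+3$, and call an edge {\it strong} if $|J_e|\geq\exp(\kappa^{2\ell|e|})$. By (\ref{BC}) and independence, almost surely there are infinitely many strong edges. For $e=\langle x,y\rangle$, let $Q_e$ be the event estimated in Lemma \ref{Lbond}. By that lemma and the DLR equation, $\mu(Q_e)\to0$ along the strong edges for every Gibbs measure $\mu$. Each $\sigma\in\cS_*$ belongs to $Q_e$ for all but finitely many strong $e$. Hence $\mu(\cS_*)=0$ by Fatou's lemma.

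We turn to (\ref{escape}). The hypotheses are invariant under translations, so we may take $x=0$.

{\it Step 1: the constants.} Fix $M$ and $\varepsilon_0>0$. Choose $\varepsilon\in(0,1)$ such that
\begin{equation}\label{eps}
5\sum_{k\geq1}k(\alpha\varepsilon)^k+\sum_{k\geq1}(4\alpha^2\varepsilon)^k\leq\varepsilon_0,
\end{equation}
and take $N$ from Lemma \ref{Lbad}. As the law of $J_e$ has no atoms, there is $\delta>0$ such that every closed interval of length $\delta$ has mass less than $1/(2N)$. Take the corresponding $L$. Then choose $n_0$ so that every edge with $|e|\geq n_0$ is strong with probability at most $1/2$ and, when strong, satisfies
\begin{equation}\label{n0}
B^2\exp(-c_0|J_e|^q)\leq\varepsilon_0,\qquad c_0|J_e|^{1/(p-2)}\geq[L(1+M)]^{\kappa^{\ell|e|}}.
\end{equation}

Enumerate the edges with $|e|\geq n_0$, and let $\mathcal A_e$ be the event that $e$ is the first strong one. These events are disjoint, and their probabilities add up to one. Fix $e$ with $\nu(\mathcal A_e)>0$ and put $n=|e|$. The measure $\tilde\nu=\nu(\cdot|\mathcal A_e)$ is a product measure. Its factors at the edges $e'\neq e$ are at most twice the original ones, so Lemma \ref{Lbad} applies to it. Let $\Delta\supset\{x:|x|\leq\ell n\}$, let $\xi$ be arbitrary, and define $\vartheta$ by (\ref{theta}). We claim that
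\begin{equation}\label{claim}
\vartheta(|\sigma(0)|\leq M)\leq2\varepsilon_0.
\end{equation}
This suffices. Indeed, finitely many $\mathcal A_e$ have total probability at least $1-\varepsilon_0$. So the integral in (\ref{escape}) is at most $3\varepsilon_0$ for all large $\Delta$, uniformly in $\xi$.

{\it Step 2: the bad clusters are small.} By a cluster we mean a $*$-connected component of the finite set of bad sites. A site $z$ is {\it enclosed} if, for some cluster ${\sf C}$, it does not lie in the infinite component of $\Z^d\setminus{\sf C}$. In particular, bad sites are enclosed. Such a cluster meets both closed half-lines that start at $z$ and are parallel to the first axis. If $|{\sf C}|=k$, it therefore contains one of the first $k$ sites of the positive half-line. By Lemma \ref{Lbad}, a given site is enclosed with probability at most $\sum_kk(\alpha\varepsilon)^k$.

Let $z$ be the end of $e$ with $|z|=n-1$, and fix a shortest path $\gamma$ from $0$ to $z$. It has $n$ sites. Let $F$ be the union of the clusters that meet $\gamma$. If $|F|=k\geq n$, then $F\cup\gamma$ is contained in a $*$-connected set of $2k$ sites that contains $0$. This leaves at most $(2\alpha)^{2k}$ possibilities for $F$. So $\vartheta(|F|\geq n)\leq\sum_k(4\alpha^2\varepsilon)^k$.

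Fix a unit square that has $e$ as a side. Let $\mathcal E$ be the event that $|F|<n$ and that neither $0$ nor any corner of this square is enclosed. By (\ref{eps}), $\vartheta(\mathcal E)\geq1-\varepsilon_0$.

{\it Step 3: a short good path.} Suppose that $\mathcal E$ occurs. Follow $\gamma$ from $0$ until it is about to enter a cluster ${\sf C}$. The current site $z'$ is joined to $0$ by good sites. The site $z''$ that follows the last visit of $\gamma$ to ${\sf C}$ is joined to $z$ by a path avoiding ${\sf C}$. Since $0$ and $z$ are not enclosed, both $z'$ and $z''$ lie in $\partial{\sf C}$. The set $\partial{\sf C}$ consists of at most $(3^d-1)|{\sf C}|$ sites, all of them good. By Proposition \ref{Kesten}, we can pass from $z'$ to $z''$ inside it, and then continue along $\gamma$ in the same way.

Each cluster is treated at most once, and $|F|<n$. So we obtain a path of good sites from $0$ to $z$ with at most $3^dn$ steps. Stop it at its first visit to a corner of the square. From there, either end of $e$ is reached in at most three steps along the other three sides. Thus each end of $e$ is joined to $0$ by a path of good sites that has at most $\ell n$ steps and does not use $e$. These paths lie in $\Delta$. Hence the inequality opposite to (\ref{bad}) holds at each of their steps, and
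\[
|\sigma(y)|\leq\big[L(1+|\sigma(0)|)\big]^{\kappa^{\ell n}}\qquad\text{for both ends $y$ of $e$}.
\]
By (\ref{n0}), the event $\mathcal E\cap\{|\sigma(0)|\leq M\}$ is then contained in $Q_e$, up to a $\vartheta$-null set. Lemma \ref{Lbond} and (\ref{n0}) give $\vartheta(Q_e)\leq\varepsilon_0$, and (\ref{claim}) follows. \eop

\pf{Proof of Corollary \ref{Cor}}
For $I(\nu)<\infty$, apply Theorems \ref{T1}, \ref{T3} and \ref{T4}. Let $I(\nu)=\infty$. Then (iii) fails almost surely by Theorem \ref{T5}. By (\ref{escape}), there is a cofinal sequence such that $\int\pi_{\Delta_n}(|\sigma(0)|\leq n|J,0)\nu(dJ)\leq2^{-n}$. The integrands tend to zero almost surely. So (ii) fails almost surely, and so does (i), by Theorem \ref{T1}. \eop

\section{The proof of the basic lemmas}\label{S5}

As in \cite{KKP,KKP2}, we start from a one-point estimate and propagate it by consistency. Recall the notation (\ref{tilt}).

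\begin{lemma}\label{Lone}
There is $C_0=C_0(p,a,A)\geq1$ such that, for all $x$ and $h$,
\begin{equation}\label{one}
\int_\R|u|^p\chi_x^h(du)\leq C_0^p(1+|h|)^{p'}.
\end{equation}
Under (\ref{L}), one also has
\begin{equation}\label{Phi}
c|h|^{p'}-C\leq\Phi_x(h)\leq C(1+|h|)^{p'}.
\end{equation}
\end{lemma}

\pf{Proof}
By Young's inequality, $hu\leq\frac a2|u|^p+C|h|^{p'}$. Together with (\ref{U}), this gives the upper bound in (\ref{Phi}). By Jensen's inequality and (\ref{U}), $\Phi_x(h)\geq-C|h|$. Therefore
\[
\int_\R\exp\Big(\frac a2|u|^p\Big)\chi_x^h(du)\leq A\exp\big(C|h|^{p'}+C|h|\big),
\]
and one more application of Jensen's inequality yields (\ref{one}). Under (\ref{L}),
\begin{equation}\label{Philow}
\Phi_x(h)\geq|h|t-bt^p-\log B,\qquad t\geq0.
\end{equation}
The choice $t=(|h|/(2b))^{1/\kappa}$ gives the lower bound in (\ref{Phi}). \eop

\pf{Proof of Lemma \ref{Lreg}}
Put $K=(2C_0^\kappa)^{1/(\kappa-1)}$, so that $K\geq C_0$. For functions on $\Delta$, write
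\[
(|J|v)(x)=\sum_{y\in\Delta}|J_{xy}|v(y),\qquad\|v\|^2=\sum_{x\in\Delta}s(x)^{p-2}v(x)^2.
\]
By (\ref{loc}), $|J|s\leq s^{p-1}$. Split $u(x)v(y)$ into the factors $u(x)\sqrt{s(y)/s(x)}$ and $v(y)\sqrt{s(x)/s(y)}$, as in the Schur test. The Cauchy--Schwarz inequality and the symmetry of $J$ then give
\begin{equation}\label{Schur}
\sum_{x\in\Delta}u(x)(|J|v)(x)\leq\|u\|\,\|v\|.
\end{equation}

Fix $\Lambda\subset\Delta$, possibly empty, and $\eta\in\R^\Lambda$. Let $\langle\cdot\rangle$ be the expectation under $\pi_{\Delta\setminus\Lambda}(\cdot|J,\eta\times\xi_{\Lambda^c})$. On $\Delta$, define the finite functions
\[
m(x)=\langle|\sigma(x)|^p\rangle^{1/p},\qquad v=\max\{m-Ks,0\}.
\]
Thus $m=|\eta|$ on $\Lambda$. For $x\in\Delta\setminus\Lambda$, (\ref{one}) gives $m(x)^p\leq C_0^p\langle(1+|h_x|)^{p'}\rangle$. Using $p'\leq p$, Minkowski's inequality and (\ref{loc}), we get
\[
m^\kappa\leq C_0^\kappa\big(1+|\beta|+|J|m\big)\leq C_0^\kappa\big(Ks^\kappa+|J|v\big)\qquad\text{on}\ \Delta\setminus\Lambda.
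\]
At the points where $v>0$, we also have
\[
m^\kappa\geq(Ks)^{\kappa-1}(Ks+v)=2C_0^\kappa\big(Ks^\kappa+s^{p-2}v\big).
\]
Hence $2s^{p-2}v\leq|J|v$ on $\Delta\setminus\Lambda$. Multiply by $v$, sum, and apply (\ref{Schur}). The result is $2\|\I_{\Delta\setminus\Lambda}v\|^2\leq\|v\|^2$, that is,
\begin{equation}\label{energy}
\|v\|^2\leq2\|\I_\Lambda v\|^2.
\end{equation}
For $\Lambda=\emptyset$ this says that $v=0$, which is the moment bound.

Now let $\Lambda\neq\emptyset$, and let $U(\sigma)$ be the sum of those terms in (\ref{H}) that contain a spin from $\Lambda$. The density $g$ of $\mu_\Lambda$ with respect to $\chi_\Lambda$ satisfies
\[
\frac1{g(\eta)}=\int\big\langle\exp[U(\zeta\times\sigma_{\Lambda^c})-U(\sigma)]\big\rangle\chi_\Lambda(d\zeta).
\]
By Jensen's inequality,
\begin{equation}\label{logg}
\log g(\eta)\leq\langle|U(\sigma)|\rangle+\int\langle|U(\zeta\times\sigma_{\Lambda^c})|\rangle\chi_\Lambda(d\zeta).
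\end{equation}
Put $u=\I_\Lambda(Ks+v)=\I_\Lambda\max\{Ks,|\eta|\}$. In both terms of (\ref{logg}), each spin in $\Lambda$ is independent of all the other spins. Moreover, the spin at any $y\in\Delta$ has mean modulus at most $Ks(y)+v(y)$; for $\zeta(y)$ this follows from (\ref{one}) with $h=0$, since $s\geq1$. So, by (\ref{loc}) and (\ref{Schur}), each of the two terms is at most
\[
\sum_{x\in\Lambda}u(x)\big[|\beta|+|J|(Ks+v)\big](x)\leq\sum_{x\in\Lambda}u(x)Ks(x)^\kappa+\|u\|\,\|v\|\leq(1+\sqrt2)\|u\|^2.
\]
In the last step we used (\ref{energy}) and the bounds $Ks\leq u$, $v\leq u$ on $\Lambda$. Thus $\log g(\eta)\leq5\|u\|^2$, which implies (\ref{dens}) with $s$ in place of $\rho$. \eop

\pf{Proof of Lemma \ref{Ltemp}}
The matrix $P_{xy}=|J_{xy}|\rho(y)/\rho(x)^\kappa$ has row sums at most one. For $\Lambda\Subset\X$, put
\[
f_\Lambda=\I_{\Lambda^c}|\xi|/\rho,\qquad u_\Lambda=\sum_{n\geq0}\kappa^{-n}P^nf_\Lambda.
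\]
As $\kappa>1$, the hypothesis gives $\int u_\emptyset(x)\mu(d\xi)<\infty$ for every $x$. So, for $\mu$-almost all $\xi$, the function $u_\emptyset$ is everywhere finite. For such $\xi$, dominated convergence shows that $u_\Lambda\to0$ pointwise as $\Lambda\nearrow\X$. From $u_\Lambda=f_\Lambda+\kappa^{-1}Pu_\Lambda$ we see that $s=\rho(1+u_\Lambda)$ dominates $|\xi|$ on $\Lambda^c$, and that
\[
(Ts)^\kappa=\rho^\kappa(1+Pu_\Lambda)\leq\rho^\kappa(1+\kappa u_\Lambda)\leq s^\kappa.
\]
Hence $\rho\leq s^\xi_\Lambda\leq\rho(1+u_\Lambda)$, and $\xi\in\cS(J)$. \eop

\pf{Proof of Lemma \ref{Lclos}}
The moment bounds pass to $\mu$. Since $\sum_y|J_{xy}|s(y)<\infty$, the measures $\mu_n$ and $\mu$ are carried by $\Omega(J)$. Fix $\Delta$ and $f\in C_{\rm b}(\R^\X)$. Then $\pi_\Delta(f|J,\xi)=\Psi(\xi,\beta)$, where $\beta$ is given by (\ref{beta}) and $\Psi$ is a bounded function on $\R^\X\times\R^\Delta$, continuous by dominated convergence. Let $\beta^\Lambda$ be obtained by restricting the sum in (\ref{beta}) to $y\in\Lambda\Subset\X$. It is continuous in $\xi$, and
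\[
\int|\beta(x)-\beta^\Lambda(x)|\,\mu_n(d\xi)\leq K\sum_{y\in\Lambda^c}|J_{xy}|s(y),
\]
with the same bound for $\mu$. The right-hand side does not depend on $n$ and tends to zero as $\Lambda\nearrow\X$. It follows that the law of $(\xi,\beta)$ under $\mu_n$ converges weakly to its law under $\mu$, see \cite[Theorem 3.2]{Bi}. So we can pass to the limit in (\ref{DLR}). \eop

\pf{Proof of Lemma \ref{Llow}}
Let $\bar\chi_x$ be the image of $\chi_x$ under $u\mapsto|u|$, and put $r=\kappa/(\kappa-1)$. We begin with a one-dimensional estimate. Let $\psi>0$ be a nondecreasing probability density with respect to $\bar\chi_x$, defined on $[0,\infty)$, with $(\log\psi)'\geq h\geq0$ on $[1,\infty)$. We claim that
\begin{equation}\label{oned}
\int(1+t)^{-r}\psi(t)\bar\chi_x(dt)\leq C(1+h)^{-r/\kappa}.
\end{equation}
Put $\tau=(h/(2^{p+1}b))^{1/\kappa}$. If $\tau<1$, the claim is trivial. Otherwise, by (\ref{L}),
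\[
\int_{[0,\tau]}\psi\,d\bar\chi_x\leq\frac{\psi(\tau)}{\psi(2\tau)\bar\chi_x([2\tau,\infty))}\leq B\exp\big(-h\tau+2^pb\tau^p\big)\leq B\exp(-h/2).
\]
So the integral in (\ref{oned}) is at most $\tau^{-r}+B\exp(-h/2)$, and the claim follows.

Let $\E$ be the expectation under $\pi_\Delta(\cdot|J,\xi)$, and put $t_x=|\sigma(x)|$. All sums over sites below run over $\Delta$. As the $\chi_x$ are even, the law of $t=(t_x)_{x\in\Delta}$ is proportional to $\mathcal Z(t)\prod_x\bar\chi_x(dt_x)$, where
\[
\mathcal Z(t)=\sum_{\omega\in\{-1,1\}^\Delta}\exp\Big(\frac12\sum_{x,y}J_{xy}t_xt_y\omega_x\omega_y+\sum_x\beta(x)t_x\omega_x\Big).
\]
This is the partition function of an Ising ferromagnet in a nonnegative field. By the second GKS inequality \cite{KS}, the Ising expectation of $\omega_x\omega_y$, or of $\omega_x$, does not increase when all the other terms are removed from the exponent. Hence
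\begin{equation}\label{GKS}
\frac{\partial\log\mathcal Z}{\partial t_x}\geq\beta(x)\tanh(\beta(x)t_x)+\sum_yJ_{xy}t_y\tanh(J_{xy}t_xt_y)\geq0.
\end{equation}
Write $\phi(z)=z\tanh z$, and put
\[
V_x=\phi(\beta(x))+\sum_y\phi(J_{xy}t_y),\qquad W_x=\sum_y\phi(J_{xy}).
\]
For $t_x\geq1$, the derivative in (\ref{GKS}) is at least $V_x$, which does not depend on $t_x$. Applying (\ref{oned}) to the conditional law of $t_x$ given the other $t_y$, we get
\begin{equation}\label{V}
\E\big[(1+V_x)^{r/\kappa}(1+t_x)^{-r}\big]\leq C.
\end{equation}
Since $\mathcal Z$ is nondecreasing in $t_y$, the conditional probability of $\{t_y\geq1\}$ given the other moduli is at least $\bar\chi_y([1,\infty))\geq c$. Let $\psi$ be the density of the marginal law of $t_x$. It is nondecreasing, and for $t_x\geq1$,
\[
(\log\psi)'(t_x)=\E\Big[\frac{\partial\log\mathcal Z}{\partial t_x}\,\Big|\,t_x\Big]\geq\E[V_x|t_x]\geq cW_x.
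\]
The differentiation under the integral sign is justified by (\ref{U}). So, by (\ref{oned}), the estimate (\ref{V}) holds also with $W_x$ in place of $V_x$.

By (\ref{F}), the number of $y\in\Delta$ with $J_{xy}>0$ is at most $N_0+W_x/\phi(\delta_0)$. Together with $z\leq1+\phi(z)$ for $z\geq0$, this gives
\[
Y_x:=1+\beta(x)+\sum_yJ_{xy}(1+t_y)\leq C(1+V_x+W_x).
\]
Thus $\E[Y_x^{r/\kappa}(1+t_x)^{-r}]\leq C$. H\"older's inequality with the exponents $r$ and $\kappa$ yields, for some $C_1\geq1$,
\[
\E\big[(1+t_x)^{-1}\big]=\E\big[Y_x^{1/\kappa}(1+t_x)^{-1}\cdot Y_x^{-1/\kappa}\big]\leq C_1\big(\E[Y_x^{-1}]\big)^{1/\kappa}.
\]
The harmonic mean $Y\mapsto1/\E[Y^{-1}]$ is homogeneous and superadditive on positive random variables (Minkowski's inequality with exponent $-1$). For $m(x)=1/\E[(1+t_x)^{-1}]$ we therefore obtain
\[
C_1^\kappa m(x)^\kappa\geq\frac1{\E[Y_x^{-1}]}\geq1+\beta(x)+\sum_yJ_{xy}m(y).
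\]
As $r\kappa=r+\kappa$, the function $s=C_1^rm$ satisfies (\ref{loc}). \eop

\pf{Proof of Lemma \ref{Lbond}}
By consistency, we may take $\Delta=\{x,y\}$. The case $J_{xy}=0$ is trivial. Changing the sign of $\sigma(y)$ if necessary, we may assume that $j=J_{xy}>0$, the fields $\beta(x),\beta(y)$ being arbitrary. Put $h=\max\{|\beta(x)|,|\beta(y)|\}$ and $t=(j/(16b))^{1/(p-2)}$. Consider
\[
Z=\iint\exp\big(juv+\beta(x)u+\beta(y)v\big)\chi_x(du)\chi_y(dv).
\]
By the symmetry $(u,v)\mapsto(-u,-v)$, removing both fields does not increase $Z$. Restricting then to $u,v\geq t$, we get $Z\geq B^{-2}\exp(jt^2-2bt^p)$. On the other hand, $\Phi_x,\Phi_y\geq0$ by evenness. Integrating out one of the variables and using (\ref{Philow}) for the other, we get $Z\geq B^{-1}\exp(ht-bt^p)$. Since $2bt^p=jt^2/8$, these bounds give
\[
Z\geq B^{-2}\exp(7S/8),\qquad S=\max\{jt^2,ht\}.
\]
For $|u|,|v|\leq t/4$, the exponent in the integrand is at most $jt^2/16+ht/2\leq9S/16$. So this square has probability at most $B^2\exp(-5jt^2/16)$. Finally, $jt^2$ is a constant multiple of $j^q$. \eop

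In the last proof we represent a law as a mixture of uniform laws on $N$ separated points. This is an $N$-point form of the Bernoulli decomposition, used for anti-concentration bounds in \cite{AGKW}.

\pf{Proof of Lemma \ref{Lbad}}
Put $\theta=(\varepsilon/(4d+2))^{4d+2}$ and fix $N\geq2/\theta$. Let $\delta$ be given, and let $R\geq1$ be a large number to be chosen below. We say that $x\in\Delta$ is of {\it type} $0$ if
\[
|h_x|>R(1+|\sigma(x)|)^\kappa.
\]
For each of the $2d$ unit vectors $j\in\Z^d$, we say that $x\in\Delta$ is of {\it type} $j$ if
\[
\langle x,x+j\rangle\neq e\qquad\text{and}\qquad|\sigma(x+j)|>R(1+|h_x|).
\]
If $x\in\Delta$ is of none of these types, then $1+|\sigma(y)|\leq3R^2(1+|\sigma(x)|)^\kappa$ for all $y\sim x$ with $\langle x,y\rangle\neq e$. With $L=(3R^2)^{1/(\kappa-1)}$, such an $x$ is good.

Thus, if all sites of $F\neq\emptyset$ are bad, there is $F'\subset F$ with $|F'|\geq|F|/(4d+2)$ whose sites have the same parity and a common type. There are at most $(2d+1)2^{|F|}\leq(4d+2)^{|F|}$ ways to choose $F'$ and the type. By the choice of $\theta$, it is therefore enough to prove that
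\begin{equation}\label{type}
\vartheta(\text{all sites of $F'$ are of a given type})\leq\theta^{|F'|}
\end{equation}
for every $F'\subset\Delta$ without adjacent sites. Given $J$ and the spins outside such a set, the spins $\sigma(x)$, $x\in F'$, are independent with laws $\chi_x^{h_x}$.

{\it Type $0$.} Given $h_x=h$, the site $x$ can be of this type only if $|h|>R$ and $|\sigma(x)|\leq(|h|/R)^{1/\kappa}$. By (\ref{Phi}), the conditional probability of this is at most
\[
\sup_{|h|>R}\exp\big(R^{-1/\kappa}|h|^{p'}-c|h|^{p'}+C\big),
\]
which is less than $\theta$ for large $R$. Conditional independence gives (\ref{type}).

{\it Type $j$.} If $|t|\geq\delta$ and $|u|>R(1+|h|)$, then $|h+tu|\geq(\delta R-1)(1+|h|)$. By (\ref{Phi}), we can take $R$ so large that, for all such $t,u,h$ and all $x$,
\begin{equation}\label{gain}
\Phi_x(h+tu)-\Phi_x(h)\geq\log N.
\end{equation}
This completes the choice of $R$ and $L$. It does not depend on $e$, $\tilde\nu$, $\Delta$ or $\xi$.

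The edges $e(x)=\langle x,x+j\rangle$, $x\in F'$, are distinct. We may assume that none of them is $e$, since otherwise the event in (\ref{type}) is empty. Let $\varphi_x$ be the quantile function of $J_{e(x)}$ under $\tilde\nu$. We realize these intensities as
\[
J_{e(x)}=\varphi_x\big((U_x+k_x)/N\big).
\]
Here $U_x$ is uniform on $(0,1)$, $k_x$ is uniform on $\{0,\dots,N-1\}$, and all these variables are independent of each other and of the remaining intensities. For fixed $U_x$, the closed interval between the values of $J_{e(x)}$ at two different $k_x$ has mass at least $1/N$. So these values differ by more than $\delta$.

Condition on all the $U_x$ and on the remaining intensities. Then $J$ is uniformly distributed on a set $\mathcal Q$ of $N^{|F'|}$ points. Let $J^*$ minimize $Z_\Delta(\cdot,\xi)$ on $\mathcal Q$. For $J\in\mathcal Q$, put $t_x=J^*_{e(x)}-J_{e(x)}$ and $D(J)=\{x\in F':t_x\neq0\}$. Integrating out the spins in $F'$ and using (\ref{gain}), we obtain
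\begin{align*}
1\geq\frac{Z_\Delta(J^*,\xi)}{Z_\Delta(J,\xi)}
&=\int\exp\Big(\sum_{x\in D(J)}t_x\sigma(x)\sigma(x+j)\Big)\pi_\Delta(d\sigma|J,\xi)\\
&=\int\prod_{x\in D(J)}\exp\big[\Phi_x(h_x+t_x\sigma(x+j))-\Phi_x(h_x)\big]\pi_\Delta(d\sigma|J,\xi)\\
&\geq N^{|D(J)|}\,\pi_\Delta(\text{all sites of $F'$ are of type $j$}\,|J,\xi).
\end{align*}
Hence the conditional probability of the event in (\ref{type}) is at most
\[
N^{-|F'|}\sum_{J\in\mathcal Q}N^{-|D(J)|}=N^{-|F'|}\Big(1+\frac{N-1}N\Big)^{|F'|}\leq\Big(\frac2N\Big)^{|F'|}\leq\theta^{|F'|}.
\]
This proves (\ref{type}), and with it the lemma. \eop

\end{document}
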